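# Quantum capacity of a lossy beam splitter with passive environment assistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ideal Gottesman-Kitaev-Preskill (GKP) states at both inputs of a lossless beam splitter are known to carry quantum information through it at arbitrarily low transmissivity $\eta$. We determine what remains of this effect when the device has intrinsic loss $\gamma$ and all states have finite energy. For every $\eta$, the passive environment-assisted quantum capacity is positive if and only if $\gamma<\eta/(1+\eta)$. For $\eta=1/n$, the capacity equals $\ln[\eta(1-\gamma)/\gamma]$ whenever this number lies between $0$ and $\ln(n-1)$. In part of this range we also find the full duplex capacity region. Finally, we obtain the exact capacity at bounded signal energy in an open set of parameters. In all these cases, entangling the environment with the receiver would bring no further gain.

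## I. Introduction

A quantum transducer acts as a beam splitter between a signal port and an idle port. If the idle port is left in the vacuum, the quantum capacity vanishes at efficiencies up to one half [1]. In passive environment assistance, a helper prepares the idle port in a chosen state, and no classical communication is used [2]. Single-mode Gaussian helper states do not lower the threshold [3], but Fock states do [4].

Wang and Jiang [5] showed that GKP states [6] do much better. For $\eta=m/n$ with $n=m+kd_1d_2$, ideal GKP codes of dimensions $d_1$ and $d_2$ pass through the beam splitter simultaneously and without error. Their theorem assumes infinite energy and no intrinsic loss, and they studied loss numerically. Voss *et al.* [7] later analyzed Fock, cat and comb helpers, also without intrinsic loss.

Two other lines of work are close to ours. Multimode GKP codes achieve the pure-loss capacity [8], and Zheng and Jiang [9] extended this analysis to a fixed non-Gaussian environment. Their rate is zero at efficiencies up to one half. Shi and Zhuang [10] overcome this limit by keeping at the receiver a mode that is entangled with the idle port.

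These works leave open how much loss a passive helper can tolerate and which rates are then optimal. We settle the first question for all $\eta$ and the second in two regimes. We know of no earlier finite, nonzero exact value for this capacity optimized over all helper states.

### A. Summary of results

Theorem 1 in Sec. II gives the exact loss threshold (Table I). It is reached by a single-mode GKP helper whose comb is offset from its envelope.

Our main result is Theorem 2 in Sec. III, which extends the theorem of Ref. [5] to intrinsic loss and finite-energy block codes. The rates $\ln d_1$ and $\ln d_2$ survive unchanged up to an explicit loss level. Beyond that level, the rates we obtain are optimal for $m=1$.

Theorem 3 in Sec. IV gives the exact capacity under a constraint on the signal energy, with no arithmetic condition on $\eta$.

| Idle port | Positive capacity if and only if |
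|---|---|
| vacuum | $\eta(1-\gamma)>1/2$ |
| passive helper | $\eta(1-\gamma)>\gamma$ |
| helper entangled with the receiver | $\eta(1-\gamma)>\gamma$ |

*Table I. Thresholds for a beam splitter with intrinsic loss $\gamma$. The last two rows follow from Sec. II.*

## II. Loss threshold of a beam splitter

In this section, we define the model and bound its capacity from above. We then show that the capacity is positive whenever this bound allows it.

### A. Model and upper bound

Let $0<\eta<1$ and $0\le\gamma<1$. The beam splitter $U_\eta$ acts as
$$
a_3=\sqrt\eta\,a_1+\sqrt{1-\eta}\,a_2,\qquad a_4=\sqrt\eta\,a_2-\sqrt{1-\eta}\,a_1 .
$$
Each output then passes through the pure-loss channel $\mathcal N_{1-\gamma}$ of transmissivity $1-\gamma$. Equal losses on both modes commute with $U_\eta$, so this is the loss model of Ref. [5]. The receiver $B$ obtains
$$
b=\sqrt{t_1}\,a_1+\sqrt{t_2}\,a_2+\sqrt{t_0}\,v, \tag{1}
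$$
where $v$ is in the vacuum and
$$
t_1=\eta(1-\gamma),\qquad t_2=(1-\eta)(1-\gamma),\qquad t_0=\gamma .
$$
The complementary output $E$ consists of mode 4 and the light $F$ lost from mode 3.

Following Ref. [2], the helper may prepare any joint state on all uses of port 2, independent of the sender and receiver. Let $Q(N)$ be the best rate of entanglement transmission with at most $N$ signal photons per mode on average. Let $Q$ be the best rate without this constraint. The helper's energy is unconstrained, but it is finite in all our constructions. We use natural logarithms and write $g(x)=(x+1)\ln(x+1)-x\ln x$.

Consider $M$ uses with a pure helper state of finite energy and a signal state of at most $MN$ photons. The energy-constrained coding theorem [11] gives $Q(N)\ge I_c/M$, where $I_c=S(B)-S(E)$ is the coherent information.

For the upper bound, we rewrite Eq. (1) as
$$
b=\sqrt{1-t_2}\,a'+\sqrt{t_2}\,a_2,\qquad a'=\sqrt s\,a_1+\sqrt{1-s}\,v,\qquad s=\frac{t_1}{t_0+t_1}. \tag{2}
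$$
The channel is therefore $\mathcal N_s$ followed by a stage that can be absorbed into the decoder. The pure-loss capacities [1, 11] give
$$
Q(N)\le\big[g(sN)-g((1-s)N)\big]_+,\qquad Q\le\Big[\ln\frac{t_1}{t_0}\Big]_+ , \tag{3}
$$
where $[x]_+=\max\{x,0\}$. The same argument applies if the helper is entangled with the receiver.

### B. An off-center GKP environment state

Let $G(x)=\pi^{-1/4}e^{-x^2/2}$ and $u(x)=e^{-x^2/2\Delta^2}$. Take $\theta>0$ and $0<\kappa<1/2$, and put $\ell=\theta\sqrt{t_2}$. We choose the position wavefunctions
$$
\psi_j(x)=c_j\,G(x)\,u(x-j\theta\sqrt{t_1}),\qquad
\varphi(y)=c\,G(y)\sum_{i\in\mathbb Z}u\big(y-(i+\kappa)\ell\big) \tag{4}
$$
for the signal and the helper, with $j=0,\pm1$. The constants are positive normalizations, and $c_{1}=c_{-1}$ by symmetry. All these states have finite energy.

The device rotates the three input positions $(x,y,z)$ into the receiver's position $q=\sqrt{t_1}x+\sqrt{t_2}y+\sqrt{t_0}z$ and two positions $\mathbf e$ held by $E$. The product $G(x)G(y)G(z)$ is invariant under this rotation. Shifting $q$ by $\theta$ at fixed $\mathbf e$ shifts $x$ by $\theta\sqrt{t_1}$ and shifts $y$ by one period $\ell$. Hence the output for input $\psi_j$ is
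$$
\Psi_j(q,\mathbf e)=c_j\,G(q)\,\Phi(q-j\theta,\mathbf e), \tag{5}
$$
with a function $\Phi$ that does not depend on $j$.

Define $h(r)=\int|\Phi(r,\mathbf e)|^2d\mathbf e$, and let $\omega_r$ be the normalized pure state proportional to $\Phi(r,\cdot)$. The variables $q$ and $r=q-j\theta$ have densities
$$
p_j(q)=c_j^2G(q)^2h(q-j\theta),\qquad \tilde p_j(r)=c_j^2G(r+j\theta)^2h(r).
$$
By Eq. (5), the state of $E$ is $\int\tilde p_j(r)\,\omega_r\,dr$. It can thus be prepared from the classical variable $r$ without knowing $j$.

Now send $\psi_J$, where $J=1$ with probability $\epsilon$ and $J=0$ otherwise. For each pure input, $B$ and $E$ have the same finite entropy. Therefore $I_c=\chi_B-\chi_E$ is a difference of Holevo quantities, an identity also used for displaced squeezed inputs in Ref. [12]. Data processing gives
$$
\chi_B\ge I(J;q)\ge\epsilon\,D\big(p_1\,\|\,(1-\epsilon)p_0+\epsilon p_1\big),\qquad
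\chi_E\le I(J;r)\le\epsilon\,D(\tilde p_1\|\tilde p_0).
$$
By lower semicontinuity of the relative entropy,
$$
\liminf_{\epsilon\to0}\,I_c/\epsilon\ \ge\ D(p_1\|p_0)-D(\tilde p_1\|\tilde p_0). \tag{6}
$$

Let $\bar q$ be the mean of $p_1$. The ratio $\tilde p_1/\tilde p_0$ equals $(c_1/c_0)^2e^{-2\theta r-\theta^2}$, and $\tilde p_1$ has mean $\bar q-\theta$. Hence
$$
D(\tilde p_1\|\tilde p_0)=\ln(c_1^2/c_0^2)-2\theta\bar q+\theta^2 .
$$
The normalization of $\tilde p_{-1}$ gives $\int p_0(q)e^{2\theta q}dq=e^{\theta^2}c_0^2/c_{-1}^2$. The Donsker-Varadhan inequality with test function $2\theta q$ then yields
$$
D(p_1\|p_0)\ge2\theta\bar q-\theta^2+\ln(c_{-1}^2/c_0^2).
$$
Since $c_1=c_{-1}$, the right-hand side of Eq. (6) is at least $4\theta(\bar q-\theta/2)$.

It remains to make $\bar q>\theta/2$. From Eq. (4),
$$
\lim_{\Delta\to0}\frac{\bar q}{\theta}=t_1+t_2\,\frac{\sum_i(i+\kappa)\,e^{-\ell^2(i+\kappa)^2}}{\sum_i e^{-\ell^2(i+\kappa)^2}} .
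$$
The fraction tends to $\kappa$ as $\theta\to\infty$, because the term $i=0$ dominates for $\kappa<1/2$. If $t_1>t_0$, then $t_1+t_2/2>1/2$. Choosing in turn $\kappa$ near $1/2$, $\theta$ large, $\Delta$ small and $\epsilon$ small gives $I_c>0$. Sending vacuum in a suitable fraction of the uses meets any constraint $N>0$. Together with Eq. (3), this proves:

**Theorem 1.** *For every $0<\eta<1$ and $N>0$, the capacities $Q(N)$ and $Q$ are positive if and only if*
$$
\gamma<\frac{\eta}{1+\eta}.
$$
*It suffices for the helper to prepare the same single-mode state $\varphi$ in every use.*

At $\eta=1/3$ the threshold is $1/4$. Reference [5] reports positive coherent information up to $\gamma\approx0.27$, which Eq. (3) excludes in the model stated there. If each of its two loss stages instead had transmissivity $1-\gamma/2$, the threshold would read $2-\sqrt3\approx0.268$. A difference of conventions may therefore explain the discrepancy.

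### C. Explanation of the offset

Symmetric helper states cannot reach this threshold in general. Suppose that $t_0>0$ and $t_1,t_2\le1/2$, so that $|t_1-t_2|\le t_0$. Put $\zeta=(t_2-t_1)/\sqrt{t_0}$. The combination $\sqrt{t_1}a_1-\sqrt{t_2}a_2+\zeta v$ is orthogonal to $b$ and so belongs to $E$.

Since $\zeta^2\le t_0$, adding vacuum noise to this combination reproduces Eq. (1) with $a_2\to-a_2$. For any helper state invariant under this inversion, the channel is antidegradable and has zero capacity. This extends an observation of Ref. [4] for $\eta=1/2$, and Ref. [13] gives a related criterion for qudits.

## III. General theory for GKP codes

In this section, we send GKP codes into both ports. The receiver corrects loss on the whole output code, including its gauge subsystem, at a cost of at most $\ln n$ per mode.

### A. Encoding and output states

Let $\eta=m/n$ with $\gcd(m,n)=1$ and $n=m+d_1d_2$. The factor $k$ of Ref. [5] can be absorbed into $d_1$ or $d_2$. Put $d_3=nd_1$, $d_4=nd_2$ and
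$$
\alpha_1^2=\frac{2\pi}{md_1},\quad \alpha_2^2=\frac{2\pi}{d_2},\quad \alpha_3^2=\frac{2\pi}{nd_1},\quad \alpha_4^2=\frac{2\pi}{mnd_2}.
$$
The ideal codewords of mode $l$ are $|\mu\rangle_l=\sum_{X\equiv\mu\ (\mathrm{mod}\ d_l)}|\hat q=\alpha_lX\rangle$. Their stabilizer lattice is $d_l\alpha_l\mathbb Z\times(2\pi/\alpha_l)\mathbb Z$.

The beam splitter sends the positions $(\alpha_1X,\alpha_2Y)$ to $(\alpha_3X_3,\alpha_4X_4)$, where
$$
X_3=X+d_1Y,\qquad X_4=mY-d_2X .
$$
This is a bijection from $\mathbb Z^2$ onto the pairs with $d_2X_3+X_4\equiv0\pmod n$. Both $m$ and $n$ are coprime to $d_1d_2$. We can therefore label the output codewords by their residues modulo $d_1$ (or $d_2$) and modulo $n$. This recovers the subsystem decomposition of Ref. [5]:
$$
U_\eta|\mu_1\rangle_1|\mu_2\rangle_2=\sum_{j\in\mathbb Z_n}|\mu_1,j\rangle_3\,|m\mu_2,-d_2j\rangle_4 . \tag{7}
$$

Now take $M$ copies. Let $V$ be an $M$-mode Gaussian unitary with symplectic matrix $W$, and let $\tau_\nu$ be the thermal state with $\nu$ photons per mode. We define finite-energy codewords
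$$
|\tilde\mu\rangle_l=(d_l\alpha_l)^{M/2}\,\tau_\nu^{1/2}\,V|\mu\rangle_l,\qquad \mu\in\mathbb Z_{d_l}^M .
$$
Both $V\otimes V$ and $\tau_\nu\otimes\tau_\nu$ commute with $U_\eta^{\otimes M}$. Thus Eq. (7) holds exactly for these codewords, with $j\in\mathbb Z_n^M$ and a prefactor $n^{-M/2}$.

Let $L_l\subset\mathbb R^{2M}$ be the image under $W$ of the $M$-fold stabilizer lattice. Let $T(\lambda)=e^{i(\lambda_p\cdot\hat q-\lambda_q\cdot\hat p)}$ be the displacement operator. Appendix A shows that the Gram matrix of the codewords tends to the identity as $\nu\to\infty$, and that
$$
\Pi_l\equiv d_l^{-M}\sum_\mu|\tilde\mu\rangle\langle\tilde\mu|_l=\sum_{\lambda\in L_l}e^{i\phi_\lambda}\,\tau_\nu^{1/2}T(\lambda)\tau_\nu^{1/2} \tag{8}
$$
for some phases $\phi_\lambda$.

### B. Coherent information with intrinsic loss

Assume $0<\gamma\le1/2$, and fix $M$ and $W$. Sender $l=1,2$ prepares the normalized state proportional to $\sum_\mu|\mu\rangle_{R_l}|\tilde\mu\rangle_l$, where $R_l$ is a reference system. Write $A_l$ for the block of $M$ modes labeled $l$.

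By Eq. (7), the output has Schmidt rank at most $n^M$ across the cut $R_1A_3\,|\,R_2A_4$. Subadditivity therefore bounds the coherent information from sender 1:
$$
I_c=S(B)-S(FA_4R_2)\ge S(B)-S(F)-M\ln n . \tag{9}
$$

Tracing out $R_1R_2A_4$ contracts the index $j$ with a Gram matrix of mode-4 codewords. That matrix tends to the identity, so $\rho_3\le(1+o(1))\Pi_3$ as $\nu\to\infty$. In Appendix B we deduce
$$
\liminf_{\nu\to\infty}\,[S(B)-S(F)]\ge M\ln\frac{1-\gamma}{\gamma}-\ln\Theta_3,\qquad
\Theta_l=\sum_{\lambda\in L_l}e^{-\gamma|\lambda|^2/[2(1-\gamma)]}. \tag{10}
$$
The same reasoning applies to sender 2, with $\Theta_4$ in place of $\Theta_3$. Appendix C provides a single $W$ such that
$$
\Theta_l\le1+3\Big(\frac{1-\gamma}{\gamma d_l}\Big)^M\quad\text{for both }l=3,4 . \tag{11}
$$
Combining Eqs. (9)–(11), the coherent information from sender $l=1,2$ satisfies
$$
\liminf_{\nu\to\infty}I_c\ge M\min\Big\{\ln d_l,\ \ln\frac{1-\gamma}{n\gamma}\Big\}-\ln4 . \tag{12}
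$$

Appendix D shows that the two coherent informations are achievable simultaneously. We then let $M\to\infty$. The case $\gamma=0$ follows because the receivers can add loss, and for $\gamma>1/2$ the minimum in Eq. (12) is negative.

For the converse, each sender's input is a helper state for the other sender, so Eq. (3) bounds both rates. When $m=1$, we have $(1-\gamma)/(n\gamma)=t_1/t_0$, and the bounds meet. For one-way communication we take $d_1=n-1$ and $d_2=1$, so that the helper state is pure. This proves our main result:

**Theorem 2.** *Let $\eta=m/n$ with $\gcd(m,n)=1$ and $n=m+d_1d_2$. Finite-energy block codes inside GKP codes transmit quantum information in both directions at once, at any nonnegative rates*
$$
r_l<\min\Big\{\ln d_l,\ \ln\frac{1-\gamma}{n\gamma}\Big\},\qquad l=1,2 .
$$
*For $\eta=1/n$, the following hold.*

*(a) The one-way capacity is*
$$
Q=\ln\frac{\eta(1-\gamma)}{\gamma}\qquad\text{whenever}\qquad\frac1{n^2-n+1}\le\gamma\le\frac1{n+1}.
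$$

*(b) If $1\le\eta(1-\gamma)/\gamma\le\min\{d_1,d_2\}$, the duplex capacity region is the square $0\le r_1,r_2\le\ln[\eta(1-\gamma)/\gamma]$.*

### C. Examples

*Unidirectional transduction ($\eta=1/3$).* The rate of one qubit per mode survives for all $\gamma\le1/7$. For $1/7\le\gamma\le1/4$ the capacity is exactly $\ln[(1-\gamma)/(3\gamma)]$, and above $1/4$ it is zero.

*Duplex transduction ($\eta=1/5$).* One qubit per mode passes in each direction for all $\gamma\le1/11$. For $1/11\le\gamma\le1/6$ the capacity region is the square of side $\ln[(1-\gamma)/(5\gamma)]$.

*Arbitrary $\eta<1/2$.* Let $k=\lceil t_2/t_1\rceil$. The sender attenuates the signal so that $t_1$ becomes $t_2/k\ge t_1(1-1/k)$. This raises $t_0$ by at most $t_1/k$ and produces a device with transmissivity $1/(k+1)$. Theorem 2 gives
$$
Q\ge\ln\frac{k-1}{1+k\,t_0/t_1}.
$$
Thus $Q\to\ln(t_1/t_0)$ as $\eta\to0$ at any fixed $t_1/t_0>1$.

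## IV. Quantum communication with finite signal energy

The codes of Sec. III approach capacity as their energy grows. Here we fix the signal energy and construct the helper state differently.

### A. Environment states from a measurement

Take single-mode signal and helper states with finite Fock support, purified by $R$ and $H$ respectively. The signal has at most $N$ photons on average. The output on $RBEH$ is pure and finite dimensional.

We use the theorem of Smolin, Verstraete and Winter [14] on entanglement of assistance. For a finite-dimensional pure state on $BCH$, it provides a rank-one measurement on $M$ copies of $H$ that leaves average entanglement at least $M\min\{S(B),S(C)\}-o(M)$ between $B$ and $C$. We apply it with $C=RE$, so that $S(C)=S(BH)$.

The measurement commutes with the channel. Each outcome therefore corresponds to a pure $M$-mode helper state with the signal unchanged. By concavity, the entropy of the $M$ copies of $E$ is at most $MS(E)$ on average. Some outcome has at least the average coherent information. The helper prepares that state in every block, so no measurement or communication takes place in the protocol. Hence
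$$
Q(N)\ge\min\{S(B),S(BH)\}-S(E). \tag{13}
$$
Entropy is continuous on states of bounded mean photon number. Truncation in the Fock basis thus extends Eq. (13) to thermal inputs.

### B. Coherent information with thermal inputs

Let the signal and helper be thermal with $N$ and $\nu$ photons, and write $\bar t=1-t_2$. We split $E$ into the environments of the two stages in Eq. (2). As $\nu\to\infty$,
$$
S(B)=g(\bar tsN+t_2\nu)=\ln(et_2\nu)+o(1),
$$
$$
S(E)\le g((1-s)N)+g(t_2sN+\bar t\nu)=g((1-s)N)+\ln(e\bar t\nu)+o(1).
$$

The Gaussian state of $BH$ has variances $\bar t(sN+\frac12)+t_2(\nu+\frac12)$ and $\nu+\frac12$. Its position and momentum correlations are $\pm\sqrt{t_2\nu(\nu+1)}$. The two symplectic eigenvalues therefore have difference $\bar t|\nu-sN|$ and product $\bar t(sN+\frac12)(\nu+\frac12)+t_2/4$. They equal $\bar t\nu+O(1)$ and $sN+\frac12+o(1)$, so
$$
S(BH)=\ln(e\bar t\nu)+g(sN)+o(1).
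$$
Substituting into Eq. (13) and comparing with Eq. (3) gives:

**Theorem 3.** *For all $\eta$, $\gamma$ and $N$,*
$$
Q(N)\ge\min\Big\{g(sN),\ \ln\frac{t_2}{1-t_2}\Big\}-g((1-s)N).
$$
*If $t_1>t_0$ and $g(sN)\le\ln[t_2/(1-t_2)]$, then*
$$
Q(N)=g(sN)-g((1-s)N).
$$

In this regime the idle port costs nothing, as in the very strong interference regime of classical channels [15]. For $\gamma=0$ and $g(N)\le\ln[(1-\eta)/\eta]$, the capacity is $g(N)$, that of a noiseless channel. For example, at every $\eta\le1/5$, one photon per mode carries two qubits per mode.

## V. Discussion and Outlook

We have shown that a transducer with a passive helper carries quantum information exactly when a signal photon is more likely to be converted than to be lost internally. In the regimes of Theorems 2 and 3, the capacity equals that of the pure-loss channel obtained by removing the idle port. This makes precise the suggestion of Ref. [5] that intrinsic loss can matter more than conversion efficiency.

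Unlike the single-use theorem of Ref. [5], our results are asymptotic. Theorems 2 and 3 use helper states that are entangled across uses, with energy that grows as the rate approaches capacity. We give no efficient decoder, and the rate certified by Theorem 1 can be very small.

The capacity outside these regimes remains open. In particular, we do not know whether $Q=\ln(t_1/t_0)>0$ is possible when $1/\eta$ is not an integer. Thermal noise in the loss port and a bound on the helper's energy are natural next steps.

## Appendix A: Derivation of Eq. (8)

Consider one mode with dimension $d$ and spacing $\alpha$. Poisson summation gives the identity of tempered distributions
$$
d\alpha\,|\mu'\rangle\langle\mu|=\sum_{k\equiv\mu'-\mu\ (\mathrm{mod}\ d)}\ \sum_{k'\in\mathbb Z}T(\alpha k,0)\,e^{2\pi ik'(\hat q-\alpha\mu)/(d\alpha)} .
$$
This is a lattice sum of displacements with coefficients of modulus one. The identity operator appears only if $\mu=\mu'$, and then with coefficient 1.

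Take $M$ copies and conjugate by $V$, which maps $T(\lambda)$ to $T(W\lambda)$. Since $\mathrm{Tr}[\tau_\nu T(\lambda)]=e^{-(2\nu+1)|\lambda|^2/4}$, we obtain $\langle\tilde\mu|\tilde\mu'\rangle\to\delta_{\mu\mu'}$ as $\nu\to\infty$.

Setting $\mu'=\mu$ and averaging over $\mu$ keeps only the $k'$ divisible by $d$. This leaves the stabilizer lattice and gives Eq. (8). The series converges in trace norm, because $\|\tau_\nu^{1/2}T(\lambda)\tau_\nu^{1/2}\|_1$ is the root fidelity of two displaced thermal states, a Gaussian in $\lambda$.

## Appendix B: Derivation of Eq. (10)

Put $t=1-\gamma\ge\gamma$. Any $M$-mode state $\rho$ with total mean photon number $\bar n$ satisfies
$$
S(\rho)=M\ln(\nu+1)+\bar n\ln(1+1/\nu)-D(\rho\|\tau_\nu).
$$
Apply this to $B$ with reference $\tau_{t\nu}$ and to $F$ with reference $\tau_{\gamma\nu}$. Their photon numbers are the fractions $t$ and $\gamma$ of that of $\rho_3$. The function $x\ln[1+1/(x\nu)]$ increases with $x$, and $D(\rho_F\|\tau_{\gamma\nu})\ge0$. Hence
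$$
S(B)-S(F)\ge M\ln\frac{t\nu+1}{\gamma\nu+1}-D(\rho_B\|\tau_{t\nu}). \tag{B1}
$$

Wick's theorem gives
$$
\Gamma_\nu(\lambda,\lambda')\equiv\mathrm{Tr}\big[\tau_\nu^{1/2}T(\lambda)\tau_\nu^{1/2}T(\lambda')\big]
=\exp\Big[-\tfrac{2\nu+1}4\big(|\lambda|^2+|\lambda'|^2\big)-\sqrt{\nu(\nu+1)}\,\lambda\cdot\lambda'\Big].
$$
In particular,
$$
0<\Gamma_\nu(\lambda,\lambda')\le e^{-\sqrt{\nu(\nu+1)}\,|\lambda+\lambda'|^2/2}. \tag{B2}
$$
Loss maps a characteristic function $\chi(\lambda')$ to $\chi(\sqrt t\lambda')e^{-\gamma|\lambda'|^2/4}$. Comparing exponents, we find
$$
\mathcal N_t^{\otimes M}\big(\tau_\nu^{1/2}T(\lambda)\tau_\nu^{1/2}\big)=f_\nu(\lambda)\,\tau_{t\nu}^{1/2}T(\xi\lambda)\tau_{t\nu}^{1/2},
$$
where
$$
\xi^2=\frac{\nu+1}{t\nu+1},\qquad f_\nu(\lambda)=\exp\Big[-\frac{\gamma\nu|\lambda|^2}{4(t\nu+1)}\Big].
$$

From $\rho_3\le(1+o(1))\Pi_3$ and Eq. (8), we can write $\rho_B=\tau_{t\nu}^{1/2}K\tau_{t\nu}^{1/2}$ with a bounded operator
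$$
0\le K\le(1+o(1))\sum_{\lambda\in L_3}e^{i\phi_\lambda}f_\nu(\lambda)T(\xi\lambda).
$$
The relative entropy is at most the sandwiched Rényi divergence of order 2, also in infinite dimension [16]. Therefore
$$
e^{D(\rho_B\|\tau_{t\nu})}\le\mathrm{Tr}\big[(\tau_{t\nu}^{1/4}K\tau_{t\nu}^{1/4})^2\big]
\le(1+o(1))\sum_{\lambda,\lambda'\in L_3}f_\nu(\lambda)f_\nu(\lambda')\,\Gamma_{t\nu}(\xi\lambda,\xi\lambda').
$$
For $\nu\ge1$, the terms are bounded by the summable function $f_1(\lambda)f_1(\lambda')$. By Eq. (B2), only the terms with $\lambda'=-\lambda$ survive as $\nu\to\infty$. The limit superior is thus at most $\sum_\lambda e^{-\gamma|\lambda|^2/(2t)}=\Theta_3$. Substitution into Eq. (B1) proves Eq. (10).

## Appendix C: Derivation of Eq. (11)

We adapt the averaging argument of Buser and Sarnak [17], used for GKP codes in Refs. [8, 18], to two lattices at once. Choose the symplectic map
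$$
W:(\mathbf q,\mathbf p)\mapsto\big(\delta\,\mathbf q,\ (\mathbf p+A\mathbf q)/\delta\big).
$$
Here $A$ is a symmetric matrix whose entries on and above the diagonal are independent and uniform in $[0,m)$.

Before $W$ is applied, the lattice for $l=3,4$ is $\beta\mathbb Z^M\times\beta'\mathbb Z^M$ with $\beta\beta'=2\pi d_l$. The ratio $\beta/\beta'$ is $1$ for $l=3$ and $1/m$ for $l=4$. In both cases $m\beta/\beta'$ is an integer.

For nonzero $\mathbf q\in\beta\mathbb Z^M$, the map $A\mapsto A\mathbf q\bmod\beta'$ is then a surjective homomorphism of tori, so its value is uniformly distributed. With $f(\lambda)=e^{-\gamma|\lambda|^2/[2(1-\gamma)]}$,
$$
\mathbb E[\Theta_l-1]=\sum_{\mathbf p\in\beta'\mathbb Z^M\setminus0}f(0,\mathbf p/\delta)+\Big(\frac\delta{\beta'}\Big)^M\sum_{\mathbf q\in\beta\mathbb Z^M\setminus0}\int f(\delta\mathbf q,\mathbf p)\,d\mathbf p .
$$
As $\delta\to0$, the first sum vanishes and the second is a Riemann sum. The limit is
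$$
(\beta\beta')^{-M}\int f=\Big(\frac{1-\gamma}{\gamma d_l}\Big)^M .
$$
For small $\delta$, Markov's inequality shows that each bound in Eq. (11) fails with probability below $1/2$. Some $A$ therefore satisfies both.

## Appendix D: Simultaneous transmission

Let $\mathcal K_l$ be the span of the codewords of sender $l$. As $\nu\to\infty$, the input states of Sec. III B approach in norm the maximally entangled states on $R_l\mathcal K_l$. The continuity bound for the conditional entropy $S(R_l|B)$ depends only on $\dim R_l$ [19]. Hence Eq. (12) also holds for these maximally entangled inputs. For the same reason, each receiver may truncate its output to finite dimension at arbitrarily small cost.

Fix $M$ and $\nu$. Let $\mathcal E_1$ be the channel from $\mathcal K_1$ to its receiver when the input in $\mathcal K_2$ is maximally mixed, and define $\mathcal E_2$ likewise. Haar-random subspaces of $\mathcal K_l^{\otimes L}$ achieve every rate below the coherent information of the maximally mixed input to $\mathcal E_l$. That is, their expected entanglement infidelity vanishes as $L\to\infty$ [20].

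Draw the two subspaces independently, and use the decoders designed for $\mathcal E_l^{\otimes L}$. One sender's fidelity is linear in the other sender's input state, and that state is maximally mixed on average over the subspace. The expected sum of the two infidelities therefore tends to zero, so it does for some sequence of pairs of subspaces. This sum bounds the joint infidelity.

## References

[1] M. M. Wolf, D. Pérez-García and G. Giedke, Phys. Rev. Lett. **98**, 130501 (2007).

[2] S. Karumanchi, S. Mancini, A. Winter and D. Yang, *Quantum channel capacities with passive environment assistance*, arXiv:1407.8160.

[3] S. K. Oskouei, S. Mancini and A. Winter, *Capacities of Gaussian quantum channels with passive environment assistance*, arXiv:2101.00602.

[4] L. Lami, M. B. Plenio, V. Giovannetti and A. S. Holevo, Phys. Rev. Lett. **125**, 110504 (2020).

[5] Z. Wang and L. Jiang, *Passive environment-assisted quantum communication with GKP states*, Phys. Rev. X **15**, 021003 (2025), arXiv:2401.16781.

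[6] D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[7] E. Voss, B. Li, Z. Wang and L. Jiang, *Passive environment-assisted quantum communication*, arXiv:2602.21549.

[8] G. Zheng, W. He, G. Lee, K. Noh and L. Jiang, PRX Quantum **6**, 030314 (2025); M. Subramanian, G. Zheng and L. Jiang, PRX Quantum **6**, 040342 (2025).

[9] G. Zheng and L. Jiang, *Achieving coherent information rates for Gaussian-dilatable channels through Gottesman-Kitaev-Preskill codes*, arXiv:2612.35859.

[10] H. Shi and Q. Zhuang, Optica Quantum **2**, 475 (2024).

[11] M. M. Wilde and H. Qi, IEEE Trans. Inf. Theory **64**, 7802 (2018).

[12] F. A. Mele, G. Catalano, M. Fanizza, V. Giovannetti and L. Lami, *Bosonic quantum communication beyond the thermal threshold*, arXiv:2607.27449.

[13] *A single-use criterion for positive quantum capacity in discrete quantum convolution with pure environments*, arXiv:2612.30073.

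[14] J. A. Smolin, F. Verstraete and A. Winter, Phys. Rev. A **72**, 052317 (2005), Theorem 1.

[15] A. B. Carleial, IEEE Trans. Inf. Theory **21**, 569 (1975).

[16] M. Berta, V. B. Scholz and M. Tomamichel, Ann. Henri Poincaré **19**, 1843 (2018).

[17] P. Buser and P. Sarnak, Invent. Math. **117**, 27 (1994).

[18] J. Harrington and J. Preskill, Phys. Rev. A **64**, 062301 (2001).

[19] A. Winter, Commun. Math. Phys. **347**, 291 (2016); M. E. Shirokov, J. Math. Phys. **58**, 102202 (2017).

[20] R. Klesse, Phys. Rev. A **75**, 062315 (2007); P. Hayden, M. Horodecki, A. Winter and J. Yard, Open Syst. Inf. Dyn. **15**, 7 (2008).
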